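# Directionality in the mutual information-entropy plane: a universal bound on how far noise can lower permutation entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

In the mutual information-entropy plane, the direction between a signal $X$ and its noisy copy $Y$ is read from the inequality $\Delta_x<\Delta_y$ between their conditional permutation entropies. We show that this rule can fail at every embedding dimension $d$, even for Gaussian white noise, and we prove a corrected rule valid for all signals. Independent exchangeable noise lowers the permutation entropy by at most an explicit constant $\log\kappa_d\le(d-1)\log4$. The same constant controls all Rényi entropies, a relaxed majorization and a data processing inequality for ordinal patterns. Linear growth in $d$ is unavoidable for the Shannon entropy, and the rate $\log 4$ is optimal for the min-entropy and for majorization. Finally, the region occupied by noisy copies converges to $\{0\le NMI\le H(X)\le H(Y)\le1\}$ at the exact rate $1/\log d$.

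## 1. Introduction

Permutation entropy [1] is a standard quantifier of time series and is one axis of the complexity-entropy plane [2]. Since measured series are noisy, its response to observational noise has been studied extensively [3, 4]. The usual expectation is that noise raises it.

Gonzalez Acosta and Kowalski [5] combined permutation entropy and permutation mutual information in the $NMI$-$H$ plane. For regular, chaotic and stochastic signals mixed with white noise, they observed numerically that $NMI$ grows with the coupling. For the chaotic signal they also found $\Delta_x<\Delta_y$, which they read as a direction from signal to noisy copy. Another version of their preprint describes this more cautiously as an asymmetric dependence.

The closest rigorous result that we know is due to Sapienza [6, Theorem 1]. For exchangeable noise, the noisy pattern distribution is majorized by the noiseless one, provided that the gaps between the sorted signal values are independent of the signal's pattern. Sapienza points out that this hypothesis fails for many realistic series and that colored noise is not covered. He suggests that majorization, or a relaxation of it, may hold more generally.

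In this work we remove the hypothesis on the signal. Majorization itself then fails (Theorem 2). A relaxation holds for every signal (Theorem 1), and its constant has the optimal exponential rate (Theorem 3). The entropy bound extends to colored noise and nonlinear responses, and it determines the limiting admissible region (Theorem 4).

The proofs use transcripts [7], Zaslavsky's theory of hyperplane arrangements [8], and a count of regions due to Delcroix-Oger, Laplante-Anfossi, Pilaud and Stoeckl [9]. Bounding an information by a sum of maximal probabilities is an idea of Shtarkov [10]. Our contribution is the link between that count and ordinal statistics, together with the constructions proving sharpness.

## 2. Entropy

Fix $d\ge2$, write $[d]=\{1,\dots,d\}$, and use natural logarithms. If $u\in\mathbb R^d$ has distinct entries, its ordinal pattern $\pi(u)$ is the permutation of $[d]$ sending $i$ to the rank of $u_i$.

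Let $X,Y\in\mathbb R^d$ be simultaneous embedding windows of two series. We assume throughout that they almost surely have no ties, and we write $\pi_X=\pi(X)$ and $\pi_Y=\pi(Y)$. With $S$ the Shannon entropy, the normalized permutation entropy is
$$H(X)=\frac{S(\pi_X)}{\log d!}.$$
For a distribution $P$, the Rényi entropies are $S_q=(1-q)^{-1}\log\sum_\alpha P(\alpha)^q$. The limiting cases are $S_1=S$ and the min-entropy $S_\infty=-\log\max_\alpha P(\alpha)$.

## 3. Mutual Information

Following [5], we put
$$NMI=\frac{I(\pi_X;\pi_Y)}{\log d!},\qquad \Delta_x=\frac{S(\pi_X\mid\pi_Y)}{\log d!},\qquad \Delta_y=\frac{S(\pi_Y\mid\pi_X)}{\log d!}.$$
Since $\Delta_x=H(X)-NMI$ and $\Delta_y=H(Y)-NMI$,
$$\Delta_y-\Delta_x=H(Y)-H(X).\tag{1}$$
The direction is therefore read correctly exactly when the noise raises the permutation entropy.

We call $Y=X+\epsilon$ a *noisy copy* of $X$ if $\epsilon$ is independent of $X$ and exchangeable, meaning that its law is invariant under permutations of the coordinates. All i.i.d. noise qualifies, with no moment condition. Up to a scale factor, this includes the benchmark of [5] for $a>0$:
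$$y_t=a\,x_t+\sqrt{1-a^2}\,\epsilon_t.\tag{2}$$
Here $x_t$ has zero mean and unit variance, and $\epsilon_t$ is standard Gaussian white noise. Conversely, let $z_t$ be stationary with standard deviation $s>0$. Then $(z_t,z_t+\epsilon_t)$ has the same patterns as (2), with $x_t$ the standardized $z_t$ and $a=s/\sqrt{1+s^2}$.

The *transcript* [7] is $T=\pi_Y\pi_X^{-1}$. Any two of $\pi_X,\pi_Y,T$ determine the third.

## 4. Mutual information-entropy plane

Let $C_m=\frac1{m+1}\binom{2m}{m}$ be the Catalan numbers. Define $\kappa_d$ and the *margin* $\gamma_d$ by
$$\sum_{d\ge0}\kappa_dz^d=\exp\Big(\sum_{m\ge1}\frac{C_m}{m}z^m\Big),\qquad \gamma_d=\frac{\log\kappa_d}{\log d!}.\tag{3}$$
Differentiation gives $d\kappa_d=\sum_{m=1}^dC_m\kappa_{d-m}$. Since $C_mC_{d-m}\le C_d$, induction yields
$$\kappa_d\le C_d\le4^{d-1},\qquad\text{so that}\qquad\gamma_d=O(1/\log d).\tag{4}$$

### 4.1 Geometric Interpretation

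For $e\in\mathbb R^d$, consider the hyperplanes $u_i=u_j$ and $u_i+e_i=u_j+e_j$, for $i<j$. The regions of this arrangement correspond to the attainable pairs $(\pi(u),\pi(u+e))$. Let $N(e)$ be their number.

A *flat* is a nonempty intersection of hyperplanes, the whole space included. Zaslavsky's theorem [8] states that the number of regions meeting a nonempty open convex set $\Omega$ equals
$$\sum_{\text{flats }F:\ F\cap\Omega\neq\emptyset}|\mu(F)|,\tag{5}$$
where $\mu(F)$ is the Möbius function from $\mathbb R^d$ to $F$ in the poset of flats.

A pair of partitions $(\Pi,\Pi')$ of $[d]$ defines a bipartite multigraph. Its white vertices are the blocks of $\Pi$, its black vertices are the blocks of $\Pi'$, and edge $i$ joins the two blocks containing $i$. We call the pair a *forest* if this graph has no cycle, and a *tree* if it is also connected. Its *weight* is $\prod_B(|B|-1)!$, taken over the blocks of both partitions.

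For generic $e$, the count below is the case of two copies in [9, Theorem 2.21]. We include a proof because non-generic $e$ will also be needed.

**Lemma 1.**

(a) The trees on $[m]$ have total weight $(m-1)!\,C_m$. The forests on $[d]$ have total weight $d!\,\kappa_d$.

(b) Suppose that, within each component of a forest, the numbers $e_i$ are linearly independent over $\mathbb Q$. Impose $u_i=u_j$ within the blocks of $\Pi$, and $u_i+e_i=u_j+e_j$ within the blocks of $\Pi'$. These equations define a flat $F$ that determines the forest, and $|\mu(F)|$ equals the weight.

(c) $N(e)\le d!\,\kappa_d$ for every $e\in\mathbb R^d$.

*Proof.* (a) The weight counts the cyclic orderings of the edges around every vertex. Root such a plane tree at the white end of edge $1$, with that edge first. We obtain one of the $C_m$ rooted ordered trees with $m$ edges, together with an arbitrary labeling of the other $m-1$ edges. The exponential formula and (3) then give the count of forests.

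(b) A solution assigns a number to each vertex so that black minus white equals $e_i$ along edge $i$. One value per component is free. Two distinct vertices of the same color are not identically equal on $F$: either they lie in different components, or they differ by a nonzero alternating sum of the $e_i$ along a path. Hence $F$ determines both partitions, and the hyperplanes containing $F$ are exactly the imposed ones.

If there are $c$ components, there are $d+c$ vertices, so
$$\operatorname{codim}F=d-c=\sum_B(|B|-1).$$
The hyperplanes containing $F$ therefore form a product of braid arrangements, one for each block. The factor belonging to $B$ contributes $(|B|-1)!$ to $|\mu(F)|$.

(c) First let $e_1,\dots,e_d$ be linearly independent over $\mathbb Q$. The equalities holding on any flat define a pair of partitions. This pair is a forest, because a cycle would force an alternating sum of the $e_i$ to vanish. By (a), (b) and (5), $N(e)=d!\,\kappa_d$.

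For arbitrary $e$, choose one point in each region. These finitely many points keep their pairs of patterns when $e$ is replaced by a sufficiently close $e'$ with rationally independent entries. Thus $N(e)\le N(e')$. ∎

Exchangeability turns this count into a bound that is uniform in the signal.

**Lemma 2.** For every exchangeable $\epsilon$ there is a function $\lambda\ge0$ on the permutations of $[d]$ such that
$$\sum_\sigma\lambda(\sigma)\le\kappa_d,\qquad \Pr\{\pi(x+\epsilon)=\sigma\,\pi(x)\}\le\lambda(\sigma)$$
for every $\sigma$ and every $x\in\mathbb R^d$ without ties.

*Proof.* Let $R(e)$ be the set of patterns $\pi(v+e)$ with $v_1<\dots<v_d$. If $\pi(u)=\alpha$, then $v=u\circ\alpha^{-1}$ is increasing and
$$\pi(u+e)=\pi(v+e\circ\alpha^{-1})\,\alpha.\tag{6}$$
Consequently $N(e)=\sum_\alpha|R(e\circ\alpha^{-1})|$.

Put $\lambda(\sigma)=\Pr\{\sigma\in R(\epsilon)\}$. This is well defined because $\{e:\sigma\in R(e)\}$ is open. Exchangeability and Lemma 1(c) give
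$$\sum_\sigma\lambda(\sigma)=\mathbb E|R(\epsilon)|=\frac{\mathbb E\,N(\epsilon)}{d!}\le\kappa_d.$$
If $\pi(x)=\alpha$, then by (6) the event $\pi(x+\epsilon)=\sigma\alpha$ implies $\sigma\in R(\epsilon\circ\alpha^{-1})$. The latter event has probability $\lambda(\sigma)$. ∎

### 4.2 Directionality

**Theorem 1.** Let $X$ have any distribution, and let $Y=X+\epsilon$ be a noisy copy of $X$.

(i) We have $S(\pi_X\mid\pi_Y)\le S(T)\le S(\pi_Y\mid\pi_X)+\log\kappa_d$. In particular,
$$\boxed{\ \Delta_x\le\Delta_y+\gamma_d\ }\qquad\text{or, equivalently,}\qquad H(Y)\ge H(X)-\gamma_d.$$

(ii) For every $j$, the sum of the $j$ largest probabilities of $\pi_Y$ is at most the sum of the $\lceil\kappa_dj\rceil$ largest probabilities of $\pi_X$, padded with zeros if necessary.

(iii) $S_q(\pi_Y)\ge S_q(\pi_X)-\log\kappa_d$ for every $q\in(0,\infty]$.

(iv) If $W$ is discrete and $\epsilon$ is independent of $(W,X)$, then $I(W;\pi_Y)\le I(W;\pi_X)+\log\kappa_d$.

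*Proof.* (i) The function $\lambda/\kappa_d$ has total mass at most $1$, and $\Pr\{T=\sigma\mid X\}\le\lambda(\sigma)$. Gibbs' inequality gives
$$S(T)\le\log\kappa_d-\mathbb E\log\lambda(T)\le\log\kappa_d+S(T\mid X).\tag{7}$$
Moreover, $S(T\mid X)\le S(T\mid\pi_X)=S(\pi_Y\mid\pi_X)$ and $S(\pi_X\mid\pi_Y)=S(T\mid\pi_Y)\le S(T)$.

(ii) Let $P$ and $Q$ be the laws of $\pi_X$ and $\pi_Y$. Put $K(\rho\mid\alpha)=\Pr\{\pi_Y=\rho\mid\pi_X=\alpha\}$, with $K=0$ when $P(\alpha)=0$. By Lemma 2, $K(\rho\mid\alpha)\le\lambda(\rho\alpha^{-1})$, so
$$\sum_\alpha K(\rho\mid\alpha)\le\kappa_d\qquad\text{for every }\rho.\tag{8}$$
For a set $A$ of $j$ patterns, $Q(A)=\sum_\alpha P(\alpha)K(A\mid\alpha)$. The coefficients $K(A\mid\alpha)$ lie in $[0,1]$ and have sum at most $\kappa_dj$, which proves the claim.

(iii) Let $\varphi$ be convex with $\varphi(0)=0$. By (8) and Jensen's inequality,
$$\kappa_d\,\varphi\big(Q(\rho)/\kappa_d\big)\le\sum_\alpha K(\rho\mid\alpha)\,\varphi(P(\alpha)).$$
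Sum over $\rho$, taking $\varphi(t)=t^q$ for $q>1$ and $\varphi(t)=-t^q$ for $q<1$. The case $q=1$ is (i), and $q=\infty$ follows directly from (8).

(iv) We have $I(W;\pi_Y)\le I(W;\pi_X)+I(W;T\mid\pi_X)$. The last term is at most $I(W,X;T)=I(X;T)$, which is at most $\log\kappa_d$ by (7). ∎

This gives a rule that needs no assumption on the dynamics: **if $\Delta_y-\Delta_x>\gamma_d$, then $X$ is not a noisy copy of $Y$.**

The bound extends to other couplings. Part (b) below covers post-nonlinear additive noise models [11] with a piecewise monotone mechanism.

**Corollary.**

(a) Let $Y=X+\epsilon$, with an arbitrary joint law of $(X,\epsilon)$. For any exchangeable law $\nu$, Theorem 1(i) holds with $\log\kappa_d$ replaced by $\log\kappa_d+J$, where $J=D(P_{X,\epsilon}\,\|\,P_X\otimes\nu)$ is the relative entropy. For independent stationary Gaussian noise whose window has correlation matrix $\Gamma$, one may take $J=-\frac12\log\det\Gamma$.

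(b) Let $y_t=g(f(x_t)+\epsilon_t)$ with independent exchangeable noise. Suppose that $g$ is strictly monotone, that $f$ is strictly monotone on each of $p$ intervals partitioning the line, and that $f(X)$ has no ties. Then
$$\Delta_x\le\Delta_y+\gamma_d+\frac{d\log p}{\log d!}.$$

(c) In model (2), if $0<a<a'\le1$, then $NMI_a\le NMI_{a'}+\gamma_d$ and $H(Y_{a'})\le H(Y_a)+\gamma_d$.

*Proof.* (a) Let $K_x(\sigma)$ be the probability of transcript $\sigma$ when the signal is $x$ and the noise has law $\nu$. Data processing for relative entropy gives
$$-S(T\mid X)-\mathbb E\log K_X(T)\le J.$$
Since $K_X\le\lambda$, with $\lambda$ built from $\nu$, inequality (7) holds with $J$ added on the right. In the Gaussian case, take for $\nu$ white noise with the same mean and variance.

(b) The pattern $\pi_X$ is determined by $\pi_{f(X)}$ and the list of the $d$ intervals visited. Hence $S(\pi_X)\le S(\pi_{f(X)})+d\log p$. Apply Theorem 1 to $f(X)$, note that $g$ preserves permutation entropy, and use (1).

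(c) Jointly with $X$, the window $Y_a/a$ is distributed as $Y_{a'}/a'$ plus independent Gaussian white noise. Apply Theorem 1(iv) with $W=\pi_X$, and Theorem 1(i). ∎

## 5. Results: sharpness of the bound and response on model dynamics

In this section the embedding delay is $1$.

### 5.1 Gaussian noise can reverse the direction

**Theorem 2.** For every $d\ge2$ there are a bounded stationary ergodic signal $x_t$ and a coupling $a\in(0,1)$ such that, in model (2),
$$S(\pi_X)-S(\pi_Y)>0.116\,(d-1).$$
In particular, $\Delta_x>\Delta_y$, and the noiseless pattern distribution does not majorize the noisy one.

*Proof.* Let $M$ be a large integer and $L=\sqrt2M^2$. Consider the stationary random walk
$$z_{t+1}=z_t+\xi_{t+1}\pmod L$$
with uniform marginal on $[0,L)$. The steps are independent, equal to $M$ with probability $6/7$ and to $-1/M$ with probability $1/7$.

The walk is ergodic. Indeed, the $n$th Fourier coefficient of an invariant function vanishes unless
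$$\tfrac67\exp(2\pi inM/L)+\tfrac17\exp(-2\pi in/(ML))=1,$$
and this forces $n=0$ because $M/L$ is irrational.

Take $z_t$ as the signal and $z_t+\epsilon_t$ as its copy, as allowed by Section 3, and let $M\to\infty$. A window wraps around the interval with probability at most $2dM/L\to0$. Otherwise it splits into *clusters*, the maximal runs joined by small steps. Each cluster is decreasing, and successive clusters are in increasing order. Thus $\pi_X$ and the $d-1$ step types determine each other, and
$$S(\pi_X)\to(d-1)\big(\log7-\tfrac67\log6\big).$$

The law of $\pi_Y$ converges to that of a pattern in which the clusters remain in increasing order and each cluster is ordered by the noise alone. This pattern is determined by the numbers $c_2,\dots,c_d$, where $c_i$ counts the indices $j<i$ ranked above $i$. Indices $j<i$ share a cluster with probability $7^{-(i-j)}$, and in that case they are inverted with probability $1/2$. Hence
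$$\mathbb E\,c_i\le\tfrac12\sum_{l\ge1}7^{-l}=\tfrac1{12}.$$
Among nonnegative integer variables with mean at most $1/12$, the geometric law with mean $1/12$ has the largest entropy. Therefore
$$\lim S(\pi_Y)\le(d-1)\big(\tfrac{13}{12}\log13-\log12\big).$$
Finally, $\log7-\frac67\log6>0.4101$ and $\frac{13}{12}\log13-\log12<0.2938$. A sufficiently large $M$ gives the claim. ∎

The strict inequality survives the addition of very weak Gaussian white noise to the signal itself. The signal can therefore be given absolutely continuous windows, at the price of boundedness. The gap hypothesis is then the only hypothesis of [6, Theorem 1] that fails.

The following rounded values compare Theorems 1 and 2.

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $d!\,\kappa_d$ | 3 | 17 | 149 | 1809 | 28399 | 550297 |
| margin $\gamma_d$ | 0.58 | 0.58 | 0.57 | 0.57 | 0.56 | 0.55 |
| reversal $0.116(d-1)/\log d!$ | 0.17 | 0.13 | 0.11 | 0.10 | 0.09 | 0.08 |

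### 5.2 The rate $\log 4$ is optimal

**Theorem 3.** For every $d$ there are a bounded stationary ergodic signal and an independent, bounded, continuously distributed i.i.d. noise such that $Y=X+\epsilon$ satisfies
$$S_\infty(\pi_X)\ge\log d!-\log3,\qquad S_\infty(\pi_Y)\le\log d!-d\log4+O(d^{3/4}\log d).$$
Consequently, the largest possible loss of permutation min-entropy is $(1+o(1))\,d\log4$. In Theorem 1(ii) and (iii), $\kappa_d$ cannot be replaced by $c^d$ for any $c<4$.

*Proof.* Put $m=\lceil d^{1/4}\rceil$ and $k=m^2$, and write $d=\ell m+r$ with $0\le r<m$. Choose numbers $b_j\in(3j-3,3j-2)$, for $j\in[k]$, that are linearly independent over $\mathbb Q$. They lie in $(0,3k)$ and are more than $2$ apart. For $w\in[k]^d$, write $b_w=(b_{w_1},\dots,b_{w_d})$. Put $B=3km$ and $\Omega=(-B,B)^d$.

Let $\mathcal W$ be the set of pairs $(w,\sigma)$ such that $\pi(v+b_w)=\sigma$ for some increasing $v\in\Omega$. Let $\Sigma$ be the set of permutations occurring in these pairs.

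*Step 1: counting pairs.* Let $N_\Omega(e)$ count the regions of Section 4.1 that meet $\Omega$. By (6),
$$d!\,|\mathcal W|=\sum_wN_\Omega(b_w).$$
We bound the right side from below using (5). We keep only forests with $\ell$ components of $m$ edges and $r$ single edges, and only words $w$ that are injective on each component.

Lemma 1(b) applies to these. Each resulting flat meets $\Omega$: if one white vertex of every component is set to $0$, all white values have absolute value less than $3km$.

There are $d!/((m!)^\ell\,\ell!\,r!)$ ways to choose the edge sets of the components. A component with $m$ edges has total weight $(m-1)!\,C_m$. The number of injective words on it is at least $k^m(1-\binom m2/k)\ge k^m/2$. Hence
$$|\mathcal W|\ge\frac{k^d}{\ell!\,r!}\Big(\frac{C_m}{2m}\Big)^{\ell}\ge k^d\,4^d\exp\big(-O(d^{3/4}\log d)\big).$$
The last step uses $C_m\ge4^m/((m+1)(2m+1))$ and $\ell\le d^{3/4}$.

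*Step 2: counting permutations.* For each $(w,\sigma)\in\mathcal W$, fix a corresponding $v$, and let $y$ be the increasing rearrangement of $v+b_w$. The sequences $(\lfloor v_i\rfloor)$ and $(\lfloor y_i\rfloor)$ are nondecreasing and take values among $G=2B+3k=O(d^{3/4})$ integers. Each therefore has at most $(d+1)^G$ possibilities.

Together with $\sigma$, these two sequences locate $b_{w_i}=y_{\sigma(i)}-v_i$ in an interval of length $2$, and so they determine $w$. Thus $|\Sigma|\ge|\mathcal W|(d+1)^{-2G}$, and
$$|\Sigma|\,k^{-d}\ge4^d\exp\big(-O(d^{3/4}\log d)\big).\tag{9}$$

*Step 3: one window.* For each $\sigma\in\Sigma$, fix a word and an increasing $v^\sigma\in\Omega$ that produce it. For $\sigma\notin\Sigma$, choose any increasing $v^\sigma\in\Omega$.

Let each noise value be a uniformly chosen $b_j$ plus an independent uniform variable on $[-\eta,\eta]$. For $\eta$ small enough,
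$$\Pr\{\pi(v^\sigma+\epsilon)=\sigma\}\ge k^{-d}\qquad\text{for all }\sigma\in\Sigma.$$
Define $x^\alpha=v^{\alpha^{-1}}\circ\alpha$, which has pattern $\alpha$. If $\alpha^{-1}\in\Sigma$, then by (6) the vector $x^\alpha+\epsilon$ is increasing with probability at least $k^{-d}$. For uniformly random $\alpha$, therefore,
$$\Pr\{\pi(x^\alpha+\epsilon)=\mathrm{id}\}\ge\frac{|\Sigma|\,k^{-d}}{d!}.\tag{10}$$

*Step 4: a stationary signal.* Let $U_t$ be i.i.d. uniform on $[0,1]$. Divide time into periods of $\Lambda=3d+d^2$ slots, and call slots $d+1,\dots,2d$ the *core* of a period.

Let $\alpha_n$ be the pattern of the $U_t$ in core $n$. Let $\phi_n:[0,1]\to[-B,B]$ be the increasing piecewise linear bijection that interpolates these $d$ values to $x^{\alpha_n}$. Define the signal in period $n$ as follows.

- In the first $3d$ slots, $x_t=\phi_n(U_t)$.
- In slot $3d+j$, an independent coin selects $x_t=\phi_{n+1}(U_t)$ with probability $j/d^2$, and $x_t=\phi_n(U_t)$ otherwise.

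The sequence of periods is a factor of an i.i.d. sequence. Shifting it by an independent uniform phase gives a stationary ergodic process.

A window that meets a core lies within the first $3d$ slots of that period. Its pattern is that of the $U_t$, and is uniform.

Any other window lies between two consecutive cores $n$ and $n+1$. Given the cores, its entries are independent with laws $(1-\theta)\nu_n+\theta\nu_{n+1}$, where $\nu_n$ is the image of the uniform law under $\phi_n$. Across the window, $\theta$ varies by at most $1/d$. All these laws are bounded by the single atomless measure $(1-\theta_{\min})\nu_n+\theta_{\max}\nu_{n+1}$, whose mass is at most $1+1/d$. Each pattern therefore has probability at most $(1+1/d)^d/d!<3/d!$. This proves the bound on $S_\infty(\pi_X)$.

With probability $1/\Lambda$, the window coincides with a core. Then (9) and (10) give the bound on $S_\infty(\pi_Y)$. The remaining assertions follow from Theorem 1(iii), from (4), and from taking $j=1$ in Theorem 1(ii). ∎

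### 5.3 The admissible region

The general constraints on the three quantifiers are $0\le NMI\le H(X),H(Y)\le1$. Asymptotically, noisy copies fill exactly half of this body.

Let $\mathcal R_d$ be the closure of the set of triples $(H(X),H(Y),NMI)$ produced by (2), with a stationary ergodic signal and $0<a<1$. Put
$$\mathcal T=\{(h_x,h_y,n):\ 0\le n\le h_x\le h_y\le1\}.$$

**Theorem 4.** In the maximum norm, the Hausdorff distance between $\mathcal R_d$ and $\mathcal T$ satisfies
$$\frac{0.058\,(d-1)}{\log d!}\le\operatorname{dist}(\mathcal R_d,\mathcal T)\le\max\Big\{\frac{\gamma_d}2,\ \frac{\log4}{\log d!}\Big\}.$$
Both bounds are of order $1/\log d$.

*Proof.* A point of $\mathcal R_d$ with $h_x\le h_y$ belongs to $\mathcal T$. A point with $h_x>h_y$ is at distance exactly $(h_x-h_y)/2$ from $\mathcal T$, attained by replacing both entropies by their mean. Theorem 1 bounds this distance by $\gamma_d/2$, and Theorem 2 gives the lower bound.

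It remains to approximate a given $(h_x,h_y,n)\in\mathcal T$. Let $\zeta_t$ be standard Gaussian white noise, independent of $\epsilon_t$. As $M\to\infty$, the following four signals, observed in unit Gaussian noise, have the listed triples.

| signal | limiting triple | weight |
|---|---|---|
| $Mt$ | $(0,0,0)$ | $1-h_y$ |
| $t/M$ | $(0,1,0)$ | $h_y-h_x$ |
| $\zeta_t/M$ | $(1,1,0)$ | $h_x-n$ |
| $M\zeta_t$ | $(1,1,1)$ | $n$ |

The weighted mean of these triples is $(h_x,h_y,n)$.

Concatenate independent blocks of equal length. In each block, draw one of the four regimes with the stated weights, restart $t$, and add an independent Gaussian offset to exclude ties. A uniform phase makes the process stationary and ergodic.

As the block length and $M$ tend to infinity, the law of $(\pi_X,\pi_Y)$ tends to the mixture of the four limiting laws. Conditioning on the regime, which takes four values, changes each of $S(\pi_X)$, $S(\pi_Y)$ and $I(\pi_X;\pi_Y)$ by at most $\log4$. The triple of the mixture is thus within $\log4/\log d!$ of the target. ∎

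### 5.4 Regular and chaotic dynamics

For the deterministic benchmarks of [5], the margin is exceeded once $d$ is large.

**Proposition.** In model (2), let $0<a<1$. Let $x_t$ be a standardized sinusoid with uniform phase, or the standardized logistic map with $r=4$ under its invariant density. Then
$$\Delta_y-\Delta_x\ge1-\frac{\log(d\,2^d)-\frac d2\log(1-a^2)}{\log d!}.$$
The right side tends to $1$ as $d\to\infty$, and it exceeds $\gamma_d$ whenever $d\ge24/\sqrt{1-a^2}$.

*Proof.* Let $h$ denote differential entropy. A standard Gaussian vector has a uniform pattern, and $\mathbb E\|Y\|^2=d$. Data processing, together with $h(Y)\ge h(\sqrt{1-a^2}\,\epsilon)$, gives
$$\log d!-S(\pi_Y)\le D\big(P_Y\,\|\,\mathcal N(0,I_d)\big)=h(\epsilon)-h(Y)\le-\tfrac d2\log(1-a^2).$$

For the sinusoid, each pair of entries changes order at two phases, so there are at most $d(d-1)$ patterns. For the logistic map, the difference between iterates $i<j$ is a polynomial of degree $2^j$ in the initial value. There are therefore at most $1+\sum_{j=1}^{d-1}j2^j\le d\,2^d$ patterns. In both cases $S(\pi_X)\le\log(d\,2^d)$, and (1) gives the displayed bound.

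By (4) and $\log d!\ge d\log d-d$, the bound exceeds $\gamma_d$ if
$$\log\big(d\sqrt{1-a^2}\big)>1+\log8+d^{-1}\log(d/4).$$
The last term is always below $0.092$, and $\log24>1.092+\log8$. ∎

## 6. Discussion

**Main limitations:**

- *The Shannon constant is not determined.* The largest loss of Shannon entropy lies between $0.116(d-1)$ and $(d-1)\log4$. We prove optimality of $\log4$ only for the min-entropy and the relaxed majorization, using non-Gaussian noise that depends on $d$.
- *The margin is conservative at practical dimensions.* Theorem 2 shows that some margin is needed, for example more than $0.1$ at $d=4$. Its examples have $a$ close to $1$, and smaller margins may hold for restricted signals or couplings.
- *The scope is observational noise.* The results concern exact pattern probabilities, without sampling error. They do not cover responses with their own internal dynamics, for which the plane is not shown to replace transfer entropy.

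**Main advantages:**

- *No hypothesis on the signal.* Theorem 1 requires no stationarity, density, moments or independence of gaps, and it holds for every delay and noise amplitude.
- *One explicit constant.* The number $\kappa_d$ controls directionality, majorization, all Rényi entropies and the growth of $NMI$ with the coupling.
- *Robustness.* Colored noise, dependent noise and piecewise monotone responses add explicit terms to the margin.

## 7. Conclusions

The inequality $\Delta_x<\Delta_y$ proposed in [5] can be reversed by Gaussian white noise at every embedding dimension. The majorization of [6] likewise fails without its hypothesis on the gaps. What holds for every noisy copy is $\Delta_x\le\Delta_y+\gamma_d$, together with majorization relaxed by the factor $\kappa_d\le4^{d-1}$. The order $1/\log d$ of the margin and the base $4$ of the factor are both optimal. In the limit of large $d$, the ordering $NMI\le H(X)\le H(Y)$ is the only constraint that additive white noise imposes on the three quantifiers.

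## References

[1] C. Bandt and B. Pompe, Permutation entropy: a natural complexity measure for time series, *Phys. Rev. Lett.* 88, 174102 (2002).

[2] O. A. Rosso, H. A. Larrondo, M. T. Martín, A. Plastino and M. A. Fuentes, Distinguishing noise from chaos, *Phys. Rev. Lett.* 99, 154102 (2007).

[3] O. A. Rosso et al., Causality and the entropy-complexity plane: robustness and missing ordinal patterns, arXiv:1105.4550.

[4] C. Quintero-Quiroz, S. Pigolotti, M. C. Torrent and C. Masoller, Numerical and experimental study of the effects of noise on the permutation entropy, arXiv:1503.07345.

[5] G. Gonzalez Acosta and A. M. Kowalski, Mutual information-entropy plane: a new quantifier space for time series analysis, arXiv:2608.23456 (2026).

[6] F. Sapienza, Noise effects on ordinal pattern statistics via majorization, arXiv:2608.22463 (2026).

[7] R. Monetti, W. Bunk, T. Aschenbrenner and F. Jamitzky, Characterizing synchronization in time series using information measures extracted from symbolic representations, *Phys. Rev. E* 79, 046207 (2009).

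[8] T. Zaslavsky, Facing up to arrangements, *Mem. Amer. Math. Soc.* 154 (1975); A combinatorial analysis of topological dissections, *Adv. Math.* 25, 267–285 (1977).

[9] B. Delcroix-Oger, G. Laplante-Anfossi, V. Pilaud and K. Stoeckl, Cellular diagonals of permutahedra, arXiv:2308.12119.

[10] Yu. M. Shtarkov, Universal sequential coding of single messages, *Probl. Inf. Transm.* 23, 175–186 (1987).

[11] K. Zhang and A. Hyvärinen, On the identifiability of the post-nonlinear causal model, *Proc. 25th Conference on Uncertainty in Artificial Intelligence* (2009).
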